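\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\diag}{diag}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Jacobi operators in the critical case]
{Jacobi operators with increasing coefficients.\\ A short proof in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the coefficients of a Jacobi operator grow like $n^\sigma$, $0<\sigma\le 3/2$, with $|b_n|/a_n\to2$. In this critical case D.~R.~Yafaev constructed the Jost solutions and used them to find the asymptotics of the orthonormal polynomials and the structure of the spectrum. We give a short self-contained proof of these results. One real change of variables, independent of the spectral parameter, makes the transfer matrix a summable perturbation of an explicit matrix whose eigenvectors stay apart. The Jost solution is then given by a telescoping series. The argument is the same for all $\sigma$ and for real and complex values of the spectral parameter.
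\end{abstract}

\maketitle

\section{Introduction. Basic definitions}

\subsection{Jacobi operators and orthogonal polynomials}

Let $a_n>0$ and $b_n\in\mathbb R$ for $n\in\mathbb Z_+=\{0,1,\ldots\}$. Put
\[
(\mathcal JF)_n=a_{n-1}F_{n-1}+b_nF_n+a_nF_{n+1},
\]
where the first term is omitted for $n=0$. Restricting $\mathcal J$ to the linear span $\mathcal D$ of the canonical basis $e_0,e_1,\ldots$, we get a symmetric operator $J_{\min}$ in $\ell^2=\ell^2(\mathbb Z_+)$. By a \emph{solution} we mean a sequence $F=(F_n)_{n\ge0}$ such that
\begin{equation}\label{J}
a_{n-1}F_{n-1}+b_nF_n+a_nF_{n+1}=zF_n,\qquad n\ge1.
\end{equation}
Two solutions have a constant Wronskian
$W[F,\tilde F]=a_n(F_n\tilde F_{n+1}-F_{n+1}\tilde F_n)$.
The orthonormal polynomials $P_n(z)$ form the solution with $P_0=1$, $P_1=(z-b_0)/a_0$.

Only the following classical facts (see \cite{Akh,Teschl}) are used without proof.

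\smallskip
(a) The operator $J_{\min}^*$ is $\mathcal J$ on the set $\{F\in\ell^2:\mathcal JF\in\ell^2\}$. If, for some non-real $z$, there is a solution outside $\ell^2$, then $J_{\min}$ is essentially self-adjoint.

(b) In this case, let $J=\clos J_{\min}$, let $E$ be its spectral family, and put $d\Xi(\lambda)=d\langle E(\lambda)e_0,e_0\rangle$. The map $e_n\mapsto P_n$ is a unitary equivalence between $J$ and multiplication by $\lambda$ in $L^2(\mathbb R;d\Xi)$.

(c) Let $R(z)=(J-z)^{-1}$. If $w(z)=\langle R(z)e_0,e_0\rangle$ extends continuously from the upper half-plane to an open real interval, then $d\Xi(\lambda)=\pi^{-1}\Im w(\lambda+i0)\,d\lambda$ on this interval.

\subsection{Critical case}

Throughout the paper
\begin{equation}\label{ab}
\begin{aligned}
a_n&=n^\sigma\big(1+\alpha n^{-1}+O(n^{-2})\big),\\
b_n&=2\gamma n^\sigma\big(1+\beta n^{-1}+O(n^{-2})\big),
\end{aligned}
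\end{equation}
where $\alpha,\beta\in\mathbb R$. We put $\tau=2\beta-2\alpha+\sigma$ and assume that
\begin{equation}\label{hyp}
\gamma=\pm1,\qquad 0<\sigma\le3/2,\qquad \tau\ne0\ \text{ if }\ \sigma>1.
\end{equation}
The transfer matrices of \eqref{J} then tend to a matrix similar to a Jordan block. Their eigenvectors merge, and this is the difficulty of the problem.

J.~Janas, S.~Naboko and E.~Sheronova \cite{JNS} found the asymptotics of solutions for real $z$, $\sigma\in(1/2,2/3)$ and $\alpha=\beta=0$. S.~Naboko and S.~Simonov \cite{NS} extended this to complex $z$ and all $\sigma<1$, and computed the spectral density. They use three successive substitutions, the last one built from approximate solutions of a Riccati equation, and approximate $J$ by bounded Jacobi operators.

The whole range \eqref{hyp} was treated by D.~R.~Yafaev \cite{Y}, whose theorems we reprove. His proof starts from an Ansatz whose remainder is estimated separately in four ranges of $\sigma$; for $\sigma\le2/3$ the phase is constructed by induction. This leads to a Volterra equation whose kernel is an oscillating sum. That sum is estimated by summation by parts, and two more summations by parts give the growing solution.

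Closest in method are the papers of G.~\'Swiderski and B.~Trojan \cite{ST1,ST2,ST3} on a much wider class of periodically modulated coefficients. They remove the Jordan block by an $n$-dependent change of basis (``shifted conjugation''), diagonalize, and apply theorems of Levinson type. The spectrum for $\sigma>1$ is described already in \cite{ST2}, by means of Tur\'an determinants, asymptotics of the Christoffel--Darboux kernel and subordinacy theory. Non-real $z$ are studied separately in \cite{ST3}.

\subsection{Scheme of the approach}

We keep the general plan of \cite{NS,ST1,ST2}: change the basis, then diagonalize. The simplification comes from the choice of variables, a discrete version of Liouville's transformation (see Chapter~6 of \cite{Olver}).

A. We write $F_n=(-\gamma)^nn^{-\rho}u_n$ and pair $u_n$ with its quasi-derivative $v_n$. The system for $(u_n,v_n)$ is a difference scheme, with step $n^{-\nu}$, for the oscillator $u'=v$, $v'=-\varkappa^2u$. Here $\rho$, $\nu$ and $\varkappa\neq0$ are given in Sect.~2.1. The substitution contains neither $z$ nor a phase, and it turns the Wronskian into a determinant.

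B. Up to a summable error, the new transfer matrix has explicit eigenvalues $e^{\pm i\vartheta_n}$. Its eigenvectors have bounded variation and tend to the distinct eigenvectors $(1,\pm i\varkappa)^\top$ of the oscillator. So there is no approximate solution to construct and no oscillating sum to estimate.

C. After multiplication by $e^{i\vartheta_n}$, both the diagonal matrix and its inverse are contractions. Running the recurrence backwards gives the Jost solution, and running it forwards gives all other solutions. This is an elementary case of the discrete Levinson theorem \cite{BL}, and we prove it directly. Backward recurrence from a remote index is the idea of J.~C.~P.~Miller (see \cite{Gau}).

D. The estimates are uniform up to the continuous spectrum, so the spectral measure can be read off from the Jost solution. This step is classical and is essentially the same as in \cite{Y}.

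The results are stated in Sect.~2. Steps A and B occupy Sect.~3, step C is carried out in Sect.~4 and~5, and step D in Sect.~6.

\section{Main results}

The substitution $F_n\mapsto(-1)^nF_n$ replaces $(b_n,z)$ in \eqref{J} by $(-b_n,-z)$. It therefore changes the sign of $\gamma$, preserves $\tau$ and reflects the spectrum. We take $\gamma=1$ everywhere except in the statement of Theorem~\ref{Spec}. For $\gamma=-1$ the Jost solution is $(-1)^nf_n(-z)$, where $f_n(z)$ is the one constructed below for the coefficients $(a_n,-b_n)$.

\subsection{Jost solutions}

Put
\[
t_n(z)=-\tau n^{-1}+zn^{-\sigma},\qquad
\nu=\tfrac12\min\{\sigma,1\},\qquad \rho=\tfrac12(\sigma-\nu).
\]
Thus $\rho=\sigma/4$ for $\sigma\le1$ and $\rho=\sigma/2-1/4$ for $\sigma\ge1$. In all cases
\begin{equation}\label{rho}
\nu\le2\rho\le1 .
\end{equation}
The symbol $\sqrt t$ denotes the root with $\Im\sqrt t\ge0$, so that $\sqrt{t\pm i0}=\pm t^{1/2}$ for $t>0$. Define a set $\mathcal S$ and functions $\varkappa$, $\mu$ by the table
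\[
\begin{array}{l|c|c|c}
 &\mathcal S&\varkappa(z)&\mu(z)\\ \hline
\sigma<1&(0,\infty)&\sqrt z&-\tau/z\\
\sigma=1&(\tau,\infty)&\sqrt{z-\tau}&0\\
\sigma>1,\ \tau<0&\mathbb R&\pm|\tau|^{1/2}\ \text{ for }\pm\Im z>0&-z/\tau\\
\sigma>1,\ \tau>0&\emptyset&i\tau^{1/2}&-z/\tau
\end{array}
\]
Let $\Pi=\mathbb C\setminus\clos\mathcal S$, and let $\widehat\Pi$ be $\Pi$ together with the points $\lambda\pm i0$, $\lambda\in\mathcal S$, on the two edges of the cut. The functions $\varkappa$, $\mu$ are analytic in $\Pi$ and continuous on $\widehat\Pi$, and $\varkappa$ has no zeros there. Unless $z$ is said to be fixed, all estimates are uniform on compact sets $K\subset\widehat\Pi$, and ``large $n$'' means $n\ge n_0(K)$.

For large $n$ we set
\begin{equation}\label{vt}
\vartheta_n=2\arcsin\big(\sqrt{t_n}/2\big),\qquad\text{so that}\qquad 2-2\cos\vartheta_n=t_n .
\end{equation}
These are the natural phases, but $n_0(K)$ depends on $K$. To get one normalization on all of $\widehat\Pi$, we replace them by Taylor polynomials. By the table,
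\[
t_n=x_n^2(1+y_n),\qquad\text{where}\quad x_n=\varkappa n^{-\nu},\quad y_n=\mu n^{-|\sigma-1|}.
\]
Let $\varepsilon=\min\{\nu,|\sigma-1|\}$ for $\sigma\ne1$ and $\varepsilon=1/2$ for $\sigma=1$. Then
\begin{equation}\label{xy}
|x_n|+|y_n|=O(n^{-\varepsilon}),\qquad
|x_{n+1}-x_n|+|y_{n+1}-y_n|=O(n^{-1-\varepsilon}).
\end{equation}
The number $t_n(z)$ lies in the same closed half-plane, upper or lower, as $z$, and the root is continuous in each of them. Hence $n^\nu\sqrt{t_n}\to\varkappa$, and for large $n$
\begin{equation}\label{root}
\sqrt{t_n}=x_n(1+y_n)^{1/2},\qquad \vartheta_n=\Theta(x_n,y_n).
\end{equation}
Here $\Theta(x,y)=2\arcsin\big(x(1+y)^{1/2}/2\big)$, with principal branches, is analytic near the origin. Let $\Theta_d$ be its Taylor polynomial of total degree $d=\lceil1/\varepsilon\rceil$, and put
\[
\theta_n(z)=\Theta_d(x_n,y_n),\qquad \varphi_n(z)=\sum_{m=1}^{n-1}\theta_m(z).
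\]
For example, $\theta_n=\sqrt{z-\tau}\,n^{-1/2}$ if $\sigma=1$. For every $n\geq 1$ these functions are analytic in $\Pi$ and continuous on $\widehat\Pi$. By \eqref{xy},
\begin{equation}\label{th}
\theta_n=\vartheta_n+O(n^{-1-\varepsilon}).
\end{equation}

\begin{theorem}\label{Jost}
Assume \eqref{ab}, \eqref{hyp}. For each $z\in\widehat\Pi$ there is a solution $f(z)$ of \eqref{J} such that
\begin{equation}\label{f}
f_n(z)=(-1)^nn^{-\rho}e^{i\varphi_n(z)}\big(1+O(n^{-\varepsilon})\big),\qquad n\to\infty,
\end{equation}
uniformly on compact subsets of $\widehat\Pi$. Every $f_n$ is analytic in $\Pi$ and continuous on $\widehat\Pi$, and $f_n(\bar z)=\overline{f_n(z)}$. In particular, the $f_n$ are entire if $\sigma>1$, $\tau>0$.
\end{theorem}

The phases of \cite{Y} are written differently. One takes an integer $L$ with $(2L+1)\nu>1$ and the real polynomial $T(t)=t+c_2t^2+\cdots+c_Lt^L$ such that
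\begin{equation}\label{T}
2-2\cos\sqrt{T(t)}=t+O(t^{L+1}),\qquad t\to0.
\end{equation}
For $\sigma>2/3$ this is $L=1$, $T(t)=t$. Then $\tilde\theta_n=\sqrt{T(t_n)}$ and $\tilde\varphi_n=\sum_{m=1}^n\tilde\theta_m$.

\begin{proposition}\label{Comp}
The difference $\tilde\varphi_n(z)-\varphi_n(z)$ has a limit $\delta(z)$, uniformly on compact subsets of $\widehat\Pi$. Hence
$e^{i\delta(z)}f_n(z)=(-1)^nn^{-\rho}e^{i\tilde\varphi_n(z)}(1+o(1))$.
\end{proposition}

Thus Theorem~\ref{Jost} contains Theorems~2.1, 2.3 and~2.4 of \cite{Y}, where Jost solutions are defined up to a factor independent of $n$. The factor $e^{i\delta}$ is analytic, or continuous, wherever all the $\tilde\theta_m$ are. Proposition~\ref{Comp} serves only for this comparison.

\subsection{Growing solutions and orthogonal polynomials}

The Jost function
\begin{equation}\label{Om}
\Omega(z)=W[P(z),f(z)]=(b_0-z)f_0(z)+a_0f_1(z)
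\end{equation}
is also analytic in $\Pi$ and continuous on $\widehat\Pi$.

\begin{theorem}\label{Pol}
Assume \eqref{ab}, \eqref{hyp}.

$1^0$ Fix $z\in\Pi$. Then $\Im\varphi_n(z)\to+\infty$ and $f(z)\in\ell^2$. Every solution $F$, in particular $F=P(z)$, satisfies
\begin{equation}\label{g}
F_n=(-1)^nn^{-\rho}e^{-i\varphi_n(z)}\Big(\frac{W[f(z),F]}{2i\varkappa(z)}+o(1)\Big).
\end{equation}

$2^0$ Fix $\lambda\in\mathcal S$, and evaluate $\varkappa$, $\varphi_n$, $\Omega$ at $\lambda+i0$. Then $\Omega\ne0$ and
\begin{equation}\label{P}
P_n(\lambda)=\varkappa^{-1}|\Omega|\,(-1)^nn^{-\rho}
\big(\sin(\varphi_n-\arg\Omega)+O(n^{-\varepsilon})\big).
\end{equation}
\end{theorem}

\subsection{Spectral results}

The next statement contains Theorem~2.11 of \cite{Y}.

\begin{theorem}\label{Spec}
Assume \eqref{ab}, \eqref{hyp}. Then $J_{\min}$ is essentially self-adjoint, and its closure $J$ has the following spectrum.

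$1^0$ For $\sigma\in(1,3/2]$, it is purely absolutely continuous and equal to $\mathbb R$ if $\tau<0$, and it is discrete if $\tau>0$.

$2^0$ For $\sigma\in(0,1)$, the absolutely continuous spectrum is $\gamma[0,\infty)$, and the spectrum outside this half-line is discrete.

$3^0$ For $\sigma=1$, the same holds with the half-line $\gamma[\tau,\infty)$.

Moreover, for $\gamma=1$ the spectral measure has a continuous positive density on $\mathcal S$:
\begin{equation}\label{xi}
d\Xi(\lambda)=\frac{\varkappa(\lambda+i0)}{\pi|\Omega(\lambda+i0)|^2}\,d\lambda,
\end{equation}
and the functions $\langle R(z)h,\tilde h\rangle$, $h,\tilde h\in\mathcal D$, extend continuously to $\mathcal S$ from either half-plane.
\end{theorem}

The constants in \eqref{g} and \eqref{xi} differ from those printed in the arXiv version of \cite{Y}, which has $\varkappa$ for $(2\varkappa)^{-1}$ and $2\pi$ for $\pi$. Formula \eqref{xi} agrees with \cite{NS}.

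\section{Change of variables}

\subsection{The new transfer matrix}

Let $p_n=a_nn^{-\rho}(n+1)^{-\rho}$ for $n\geq1$. With a solution $F$ we associate
\begin{equation}\label{uv}
u_n=(-1)^nn^\rho F_n,\qquad v_n=p_{n-1}(u_n-u_{n-1}),\qquad U_n=(u_n,v_n)^\top .
\end{equation}
For each $n\ge2$ the vector $U_n$ may be prescribed arbitrarily. It determines $F_{n-1}$, $F_n$ and hence $F$. For two solutions,
\begin{equation}\label{W}
W[F,\tilde F]=p_{n-1}(u_n\tilde u_{n-1}-u_{n-1}\tilde u_n)=v_n\tilde u_n-u_n\tilde v_n .
\end{equation}
Conditions \eqref{ab} enter the proof only through the following lemma.

\begin{lemma}\label{LM}
For $n\ge2$ we have $U_{n+1}=M_nU_n$, where $\det M_n=1$ and
\begin{equation}\label{M}
M_n=M_n^0+O(n^{-1-\varepsilon}),\qquad
M_n^0=\begin{pmatrix}1-t_n&n^{-\nu}\\-n^\nu t_n&1\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Multiplied by $(-1)^{n+1}n^{-\rho}$, equation \eqref{J} becomes
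\[
p_{n-1}u_{n-1}+p_nu_{n+1}+(z-b_n)n^{-2\rho}u_n=0 .
\]
This means that $v_{n+1}=v_n-q_nu_n$, where $q_n=p_n+p_{n-1}+(z-b_n)n^{-2\rho}$. Since $u_{n+1}=u_n+v_{n+1}/p_n$, we obtain
\[
M_n=\begin{pmatrix}1-q_n/p_n&1/p_n\\-q_n&1\end{pmatrix}.
\]
By \eqref{ab} and the equality $\sigma=2\rho+\nu$,
\begin{align*}
n^{-\nu}p_n&=1+(\alpha-\rho)n^{-1}+O(n^{-2}),\\
n^{-\nu}p_{n-1}&=1+(\alpha-\rho-\nu)n^{-1}+O(n^{-2}),\\
n^{-\nu}(z-b_n)n^{-2\rho}&=zn^{-\sigma}-2-2\beta n^{-1}+O(n^{-2}).
\end{align*}
Adding these lines gives $q_n=n^\nu t_n+O(n^{\nu-2})$. The first line gives $1/p_n=n^{-\nu}+O(n^{-1-\nu})$. Both errors are $O(n^{-1-\varepsilon})$ because $\varepsilon\le\min\{\nu,1-\nu\}$. Both main terms are bounded, so $q_n/p_n=t_n+O(n^{-1-\varepsilon})$ as well.
\end{proof}

\subsection{Eigenvectors and eigenvalues}

Since $t_n=2-e^{i\vartheta_n}-e^{-i\vartheta_n}$, we have
\[
M_n^0\binom1{k_n^\pm}=e^{\pm i\vartheta_n}\binom1{k_n^\pm},
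\qquad\text{where}\quad k_n^\pm=n^\nu(1-e^{\mp i\vartheta_n}).
\]
Put
\[
H_n=\begin{pmatrix}1&1\\k_n^+&k_n^-\end{pmatrix},\qquad
H=\begin{pmatrix}1&1\\i\varkappa&-i\varkappa\end{pmatrix}.
\]
The point of substitution \eqref{uv} is that $H$ is invertible.

\begin{lemma}\label{LD}
For large $n$ we have $H_n=H+O(n^{-\varepsilon})$ and
\begin{equation}\label{D}
H_{n+1}^{-1}M_nH_n=\diag(e^{i\vartheta_n},e^{-i\vartheta_n})+O(n^{-1-\varepsilon}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{vt} and \eqref{root},
\[
k_n^\pm=\pm2in^\nu\sin(\vartheta_n/2)\,e^{\mp i\vartheta_n/2}
=\pm i\varkappa\,(1+y_n)^{1/2}e^{\mp i\Theta(x_n,y_n)/2}.
\]
This is $\pm i\varkappa$ times an analytic function of $(x_n,y_n)$ equal to $1$ at the origin. So \eqref{xy} gives $H_n-H=O(n^{-\varepsilon})$ and $H_{n+1}-H_n=O(n^{-1-\varepsilon})$. As $\det H=-2i\varkappa\ne0$, the matrices $H_n^{\pm1}$ are bounded for large $n$. By \eqref{M}, the left-hand side of \eqref{D} is therefore $H_n^{-1}M_n^0H_n+O(n^{-1-\varepsilon})$.
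\end{proof}

\begin{lemma}\label{LI}
For large $n$ we have $\Im\vartheta_n\ge0$. For fixed $z\in\Pi$ there is $c>0$ such that $\Im\vartheta_n\ge cn^{-2\rho}$ for large $n$.
\end{lemma}

\begin{proof}
If $\psi(s)=s+O(s^2)$ is a convergent power series with real coefficients, then
\begin{equation}\label{psi}
\Im\psi(s)=\big(1+O(|s|)\big)\Im s,\qquad s\to0,
\end{equation}
because $|\Im s^k|\le k|s|^{k-1}|\Im s|$. Taking $\psi(s)=2\arcsin(s/2)$, we get $\Im\vartheta_n\ge\frac12\Im\sqrt{t_n}\ge0$. If $\Im z\ne0$, then
\[
\Im\sqrt{t_n}\ge\frac{|\Im t_n|}{2|t_n|^{1/2}}\ge cn^{\nu-\sigma}=cn^{-2\rho}.
\]
If $z\in\Pi$ is real, then $\Im\varkappa>0$, and $\Im\sqrt{t_n}\ge cn^{-\nu}\ge cn^{-2\rho}$ by \eqref{rho}.
\end{proof}

\section{Jost solutions}

\subsection{Proof of Theorem~\ref{Jost}}

Let $\mathbf e=(1,0)^\top$. For $N\ge2$, let $f^{(N)}(z)$ be the solution whose vectors \eqref{uv} satisfy
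\[
U_N^{(N)}=e^{i\varphi_N}(1,i\varkappa)^\top=e^{i\varphi_N}H\mathbf e .
\]
Each $f_n^{(N)}$ is analytic in $\Pi$ and continuous on $\widehat\Pi$. Next, $\varkappa(\bar z)=-\overline{\varkappa(z)}$, $\mu(\bar z)=\overline{\mu(z)}$, and $\Theta_d$ is real and odd in $x$. Hence $\varphi_N(\bar z)=-\overline{\varphi_N(z)}$, and $f^{(N)}(\bar z)$ is the complex conjugate of $f^{(N)}(z)$. It remains to show that $f_n^{(N)}$ converges as $N\to\infty$, uniformly on each compact set $K\subset\widehat\Pi$, and that the limit obeys \eqref{f}.

For large $n$, relations \eqref{th} and \eqref{D} give
\[
B_n:=e^{i\theta_n}H_n^{-1}M_n^{-1}H_{n+1}=\diag(1,e^{2i\vartheta_n})+O(n^{-1-\varepsilon}).
\]
Since $\Im\vartheta_n\ge0$, we have
\[
\|B_n\|\le1+Cn^{-1-\varepsilon},\qquad \|B_n\mathbf e-\mathbf e\|\le Cn^{-1-\varepsilon}.
\]
By the first bound, the products $B_{n,N}=B_nB_{n+1}\cdots B_{N-1}$, with $B_{n,n}=I$, are bounded uniformly in $N\ge n\ge n_0(K)$ and $z\in K$. By the second, the telescoping sum
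\[
B_{n,N}\mathbf e=\mathbf e+\sum_{m=n}^{N-1}B_{n,m}(B_m\mathbf e-\mathbf e)
\]
converges uniformly, as $N\to\infty$, to a vector $X_n=\mathbf e+O(n^{-\varepsilon})$. Now
\[
U_n^{(N)}=M_n^{-1}\cdots M_{N-1}^{-1}U_N^{(N)}
=e^{i\varphi_n}H_nB_{n,N}H_N^{-1}H\mathbf e ,
\]
and $H_N^{-1}H\to I$. Thus $U_n^{(N)}$ converges uniformly on $K$ to
\begin{equation}\label{U}
U_n=e^{i\varphi_n}H_nX_n=e^{i\varphi_n}\big((1,i\varkappa)^\top+O(n^{-\varepsilon})\big).
\end{equation}
So $f_n^{(N)}$ converges uniformly on $K$ for large $n$ and, by \eqref{J}, for all $n\ge0$. The limit $f$ is a solution, and the first component of \eqref{U} is \eqref{f}. \qed

\subsection{Proof of Proposition~\ref{Comp}}

The entire function $\zeta\mapsto2-2\cos\sqrt\zeta$ is invertible near $0$. Therefore \eqref{vt} and \eqref{T} imply $\tilde\theta_n^2-\vartheta_n^2=O(|t_n|^{L+1})$. Let $\psi(s)=s\,(T(s^2)/s^2)^{1/2}$. By \eqref{psi}, $\psi(\sqrt{t_n})$ is the root of $T(t_n)$ selected by our convention, so it equals $\tilde\theta_n$ for large $n$. Hence $\tilde\theta_n+\vartheta_n=2\sqrt{t_n}\,(1+o(1))$, and
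\[
\tilde\theta_n-\vartheta_n=O(|t_n|^{L+1/2})=O(n^{-(2L+1)\nu}).
\]
In view of \eqref{th}, the series $\sum(\tilde\theta_m-\theta_m)$ converges uniformly on compact sets. Since $\tilde\theta_n\to0$, its sum is the limit of $\tilde\varphi_n-\varphi_n$. \qed

\section{Orthogonal polynomials}

In this section we prove Theorem~\ref{Pol}.

\subsection{Points off the cut}

Fix $z\in\Pi$ and put $s_n=\sum_{m=1}^nm^{-2\rho}$. By Lemma~\ref{LI} and \eqref{th}, $\Im\varphi_n\ge cs_n-C$, which tends to infinity because $2\rho\le1$. Also, by \eqref{f},
\[
\sum_{n\ge1}|f_n|^2\le C\sum_{n\ge1}(s_n-s_{n-1})e^{-2cs_n}
\le C\int_0^\infty e^{-2cs}\,ds<\infty .
\]

Now let $U_n$ correspond to an arbitrary solution $F$, and put $Y_n=e^{i\varphi_n}H_n^{-1}U_n$. By \eqref{th} and \eqref{D},
\[
Y_{n+1}=\big(\diag(e^{2i\vartheta_n},1)+O(n^{-1-\varepsilon})\big)Y_n .
\]
The norm of this matrix is at most $1+Cn^{-1-\varepsilon}$, so $Y_n$ is bounded. Its second component thus has summable increments and tends to a limit $A$. For large $N$ and $n>N$, its first component satisfies
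\[
|Y_n^{(1)}|\le|Y_N^{(1)}|\exp\Big(-2\sum_{m=N}^{n-1}\Im\vartheta_m\Big)+CN^{-\varepsilon}.
\]
Letting $n\to\infty$ and then $N\to\infty$, we see that $Y_n^{(1)}\to0$. Therefore
\[
e^{i\varphi_n}U_n=H_nY_n\to A\,(1,-i\varkappa)^\top .
\]
Substituting this and \eqref{U} into \eqref{W} gives $W[f,F]=2i\varkappa A$, which proves \eqref{g}.

\subsection{Continuous spectrum}

Let $z=\lambda+i0$, $\lambda\in\mathcal S$. Then $\varkappa>0$, the phases $\varphi_n$ are real, and $\bar f$ is also a solution. By \eqref{W} and \eqref{U}, $W[f,\bar f]=2i\varkappa\neq0$. Since $W[P,f]=\Omega$ and $W[P,\bar f]=\bar\Omega$, we find that
\begin{equation}\label{Pf}
P_n=\frac{\bar\Omega f_n-\Omega\bar f_n}{2i\varkappa}=\varkappa^{-1}\Im(\bar\Omega f_n).
\end{equation}
For $n=0$ this reads
\begin{equation}\label{Im}
\Im(\bar\Omega f_0)=\varkappa ,
\end{equation}
so $\Omega\ne0$. Formula \eqref{P} follows from \eqref{f} and \eqref{Pf}. \qed

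\section{Spectral results}

It remains to prove Theorem~\ref{Spec}.

\subsection{Resolvent. Discrete spectrum}

Let $\Im z\ne0$, and let $g$ be a solution with $W[f,g]=1$. By \eqref{f} and \eqref{g},
\[
f_ng_n=(2i\varkappa)^{-1}n^{-2\rho}(1+o(1)).
\]
This sequence is not in $\ell^1$ because $2\rho\le1$. As $f\in\ell^2$, we conclude that $g\notin\ell^2$. By (a), $J_{\min}$ is essentially self-adjoint.

According to \eqref{Om}, $(\mathcal J-z)f=\Omega e_0$. So $f$ belongs to the domain of $J$, and $f=\Omega R(z)e_0$. Since $f\ne0$, we have $\Omega(z)\ne0$ and
\begin{equation}\label{w}
w(z)=\langle R(z)e_0,e_0\rangle=f_0(z)/\Omega(z),\qquad\Im z\ne0 .
\end{equation}
The zeros of the analytic function $\Omega$ in $\Pi$ are thus real and isolated. Away from them $w$ extends continuously to $\mathbb R\setminus\clos\mathcal S$ and is real there. By (c), the part of $\Xi$ outside $\clos\mathcal S$ is carried by these zeros. By (b), the spectrum outside $\clos\mathcal S$ consists of isolated simple eigenvalues.

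\subsection{Continuous spectrum. Limiting absorption principle}

By Theorem~\ref{Pol}, $\Omega$ does not vanish on the edges of the cut. So function \eqref{w} extends continuously to them, and \eqref{Im} gives $\Im w(\lambda+i0)=\varkappa|\Omega|^{-2}>0$. By (c), this is \eqref{xi}. Hence the spectrum is purely absolutely continuous on $\mathcal S$, and the absolutely continuous spectrum equals $\clos\mathcal S$. The table in Sect.~2.1 now yields $1^0$--$3^0$.

Finally, by (b), the matrix element
\[
\langle R(z)e_n,e_m\rangle=\int\frac{P_n(\lambda)P_m(\lambda)}{\lambda-z}\,d\Xi(\lambda)
\]
differs from $P_n(z)P_m(z)w(z)$ by a polynomial in $z$. It therefore extends continuously to $\mathcal S$ from either half-plane. \qed

\begin{remark}
The proof also covers the case $\tau=0$, $1<\sigma<2$, which is not treated in \cite{Y}. Use the first row of the table, with $\nu=2\rho=\sigma/2$ and $\varepsilon=1-\nu$. The spectrum is then as in part~$2^0$ of Theorem~\ref{Spec}.
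\end{remark}

\end{document}
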